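# Spin Glass Order Far Beyond the Interaction Range in 1D

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Gaussian Kac spin glasses of range $R$ at any fixed temperature below the mean-field transition. We prove that in one dimension the spin glass correlation function keeps its mean-field value up to distances of order $R^{4/3}$. In units of the range, the correlation length thus grows at least as $R^{1/3}$, which is faster than the $R^{1/5}$ found by Franz and Parisi at the critical point. In dimension $d$ the exponent is $d/3$. No perturbation of the Hamiltonian and no stochastic stability assumption are needed.

## 1. Introduction

The free energy of the Sherrington–Kirkpatrick (SK) model is given by the Parisi formula [1,2], but it is not known how much of the mean-field picture survives when interactions have a finite range. Kac models allow one to approach this question gradually. As the range $R$ diverges, their free energy tends to the SK value [3,4]. For generically perturbed Hamiltonians, the overlap on the scale $R$ then has mean-field statistics [4]. A chain with finite $R$ is nevertheless a paramagnet, so this order must end at some distance $\xi R$.

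Franz and Parisi [5] investigated this distance by scaling arguments and simulations. They obtained $\xi\sim R^{1/5}$ at the mean-field critical temperature. Below it, their data suggested $\xi\sim R^\omega$ with $\omega>1/5$, but did not determine $\omega$. The low temperature question is raised again in the review [6]. The replica computation of [7] gives an overlap interface of width $\ell R$ a cost $R\ell^{-3/2}$, which heuristically points to $\omega=2/3$. We know of no published proof that $\omega>0$.

Two recent results make a proof possible. Aronow and Lopatto [8] bounded the finite-size correction to the SK free energy. Pei showed that the quenched free energy is concave in the variances of the couplings; see [9, Lemma 6]. The work closest to ours is that of Franz [9] on power-law chains, from which we take the idea of using concavity to turn a free energy comparison into a bound on overlap differences. His comparison loses the inverse square root of the window size. Kac chains are not treated there, but his estimate, applied on the scale $R$, would lead to $\omega\ge1/4$. Concavity is also used in [10] to study local overlaps in high dimension.

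In this letter we prove $\omega\ge1/3$ throughout the low temperature phase. We also identify the value of the correlation function on this whole range of distances, and we treat every dimension. The new step is a comparison, mode by mode, of the Kac model with a mixture of independent SK blocks of all sizes up to a fraction of $R$. We work with Gaussian couplings; the diluted $\pm1$ model simulated in [5] is not covered.

## 2. The model

Ising spins sit on the torus $(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$ sites. Here $L\ge3R$ is a multiple of $R$. For a symmetric matrix $K$ with nonnegative entries, set

$$
Z=\sum_\sigma\exp\Big(\beta\sum_{i<j}\sqrt{K_{ij}}\,g_{ij}\sigma_i\sigma_j\Big),\qquad F(K)=\mathbb E\log Z,
$$

where the $g_{ij}$ are independent standard Gaussians. The diagonal of $K$ plays no role. Brackets denote the Gibbs average, $\sigma,\tau$ are two replicas, and $G_{ij}=\mathbb E\langle\sigma_i\sigma_j\rangle^2$.

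In the Kac model, all pairs within distance $R$ have the same variance:

$$
K_{ij}=K(i-j),\qquad K(y)=(2R+1)^{-d}\,\mathbf 1\{|y|_\infty\le R\}.
$$

We then write $G_{ij}=G(i-j)$. The mean-field critical point is $\beta_c=1$.

The SK model on $n$ spins corresponds to $K_{ij}=1/n$. Call its free energy $F_n$, and let $P(\beta)=\lim F_n/n$. We use three known facts.

* For all $n$ and $\beta$, $F_n/n\le P(\beta)$ [1,2].
* If $\mu_\beta$ is the Parisi measure and $Q=\int q^2\,\mu_\beta(dq)$, then $P'(\beta)=\frac\beta2(1-Q)$ [11]. For $\beta>1$ one has $Q>0$ [12].
* For each $\beta>1$ there is a finite $A_\beta$ such that, for all $n\ge1$ [8],

$$
P(\beta)-F_n/n\le A_\beta\,n^{-2/3}.\tag{1}
$$

## 3. Results

As in [5], we measure the overlap in boxes $B_x=Rx+\{0,\dots,R-1\}^d$ and consider its correlation function:

$$
q_x=R^{-d}\sum_{i\in B_x}\sigma_i\tau_i,\qquad C(x)=\mathbb E\langle q_0q_x\rangle .
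$$

Below, $A$ and $c$ are positive constants that depend only on $\beta$ and $d$ and may change from line to line.

**Theorem.** *Let $d\ge1$ and $\beta>1$. For all $R$ and $L$,*

$$
0\le P(\beta)-F(K)/N\le A R^{-2d/3}.\tag{2}
$$

*The local overlaps satisfy, for all $x$,*

$$
|C(0)-Q|\le AR^{-d/3},\qquad 0\le C(0)-C(x)\le A\,|x|^2R^{-2d/3}.\tag{3}
$$

*For every site $y\ne0$,*

$$
\big|\,\mathbb E\langle\sigma_0\sigma_y\rangle^2-Q\,\big|\le A\Big(R^{-1/3}+\frac{|y|^2}{R^{2+2d/3}}\Big).\tag{4}
$$

The bounds are uniform in $L$, so they survive the thermodynamic limit at fixed $R$. We first prove them and then return to the correlation length. For bounded $R$ they hold by enlarging $A$, so we assume that $R$ is large.

### Concavity

The following lemma is Pei's. For completeness we include the proof given in [9].

**Lemma 1.** *$F$ is concave and entrywise nondecreasing on the set of nonnegative symmetric matrices. For any two such matrices, with $G$ computed in the model $K$,*

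$$
F(V)\le F(K)+\frac{\beta^2}{4}\sum_{i,j}(V_{ij}-K_{ij})(1-G_{ij}).\tag{5}
$$

*Proof.* For a pair $e=\{i,j\}$, write $\sigma_e=\sigma_i\sigma_j$ and $v_e=b_e^2=\beta^2K_{ij}$. Gaussian integration by parts gives $\partial F/\partial v_e=(1-G_e)/2\ge0$.

Suppose all $b_e>0$, and let $\varphi(t)$ be the free energy with amplitudes $b_e+th_e$. Then

$$
\varphi''(0)=\tfrac12\,\mathbb E\langle D^2\rangle,\qquad D=\sum_e h_eg_e(\sigma_e-\tau_e).
$$

Given $(\sigma,\tau)$, the density of $g$ is proportional to

$$
\exp\Big(-\tfrac12|g|^2+\sum_e b_eg_e(\sigma_e+\tau_e)-2\log Z(g)\Big).
$$

The map $g_e\mapsto\sigma_e\tau_eg_e$ preserves this density and changes the sign of $D$. Hence $D$ has conditional mean zero.

Since $\log Z$ is convex in $g$, the Hessian of minus the exponent is at least the identity. The Brascamp–Lieb inequality [13] therefore bounds the conditional variance of $D$ by $\sum_e h_e^2(\sigma_e-\tau_e)^2$. Averaging over the replicas gives

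$$
\varphi''(0)\le\sum_eh_e^2(1-G_e).
$$

On the other hand, the chain rule with $u_e=2b_eh_e$ gives

$$
\varphi''(0)=\nabla_v^2F[u,u]+\sum_eh_e^2(1-G_e).
$$

Thus $\nabla_v^2F\le0$, and (5) is the tangent inequality. Both $F$ and $G$ are continuous in $v$, so the conclusions extend to vanishing entries. ∎

Relabelling the sites does not change $F$. The average of the Kac matrix over all relabellings has off-diagonal entries $(1-K(0))/(N-1)$, which are at most $1/N$. Concavity and monotonicity give, at every temperature,

$$
F(K)\le F_N\le NP(\beta).\tag{6}
$$

### A comparison kernel

We write $\hat f(p)=\sum_yf(y)e^{ip\cdot y}$, with $p$ in the dual torus and $|p_k|\le\pi$. For $U,U'$ independent and uniform on $\{0,\dots,m-1\}$, put

$$
W_m(p)=\mathbb E\cos p(U-U')=\frac{\sin^2(mp/2)}{m^2\sin^2(p/2)}.
$$

There is an absolute constant $a\in(0,1]$ such that, for $m\ge2$ and $|p|\le\pi$,

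$$
1-\frac{m^2p^2}{12}\le W_m(p)\le\frac1{1+am^2p^2}.\tag{7}
$$

The lower bound follows from $\cos t\ge1-t^2/2$. For the upper bound there are two cases. If $m|p|\ge2\pi$, use $W_m\le\pi^2/(mp)^2$. If $m|p|\le2\pi$, use

$$
1-W_m(p)\ge\frac{2p^2}{\pi^2}\,\mathbb E\big[(U-U')^2;\,|U-U'|\le m/2\big]\ge cm^2p^2 .
$$

Since $\hat K(p)^2=\prod_kW_{2R+1}(p_k)$, we obtain

$$
|\hat K(p)|\le\rho(p):=\prod_{k=1}^d(1+aR^2p_k^2)^{-1/2}.\tag{8}
$$

We need a kernel whose transform lies above $\rho$ and whose free energy is close to $P$. SK blocks of a single size do not suffice, because $W_m$ has zeros and decays like $p^{-2}$. Mixing all sizes removes both obstacles and costs only a constant factor.

**Lemma 2.** *For every integer $1\le M\le L$ there is a translation invariant kernel $V\ge0$, with $\sum_yV(y)=1$, such that*

$$
\frac{F(V)}N\ge P(\beta)-3^dA_\beta M^{-2d/3},\qquad \hat V(p)\ge\prod_{k=1}^d(1+9M^2p_k^2)^{-1/2}.
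$$

*Proof.* For $1\le n\le M$, cut the cycle $\mathbb Z/L\mathbb Z$ into $\lfloor L/n\rfloor$ intervals. All have length $n$ except the last, whose length lies in $[n,2n-1]$.

Given $\mathbf n\in\{1,\dots,M\}^d$, take the product of these partitions. Let $K^{\mathbf n}_{ij}=1/|B|$ if $i$ and $j$ lie in the same cell $B$, and let it vanish otherwise. The cells are independent SK models with at least $\prod_kn_k$ spins each. By (1),

$$
F(K^{\mathbf n})/N\ge P(\beta)-A_\beta\prod_kn_k^{-2/3}.
$$

Define $V$ as the average of $K^{\mathbf n}$ over $\mathbf n$ and over all translations. Its rows sum to one. The free energy bound follows from concavity and from $M^{-1}\sum_{n\le M}n^{-2/3}\le3M^{-2/3}$.

The transform factorizes as $\hat V(p)=\prod_k\psi(p_k)$, where

$$
\psi=\frac1M\sum_{n=1}^M\psi_n,\qquad \psi_n=\sum_I\frac{|I|}L\,W_{|I|},
$$

and $I$ runs over the intervals of the $n$-th partition. We have $\psi_1=1$. By (7), also $\psi_n(p)\ge\max(0,1-n^2p^2/3)$.

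Put $t=M|p|$. If $t\le1$, then

$$
\psi(p)\ge1-t^2/3\ge(1+9t^2)^{-1/2}.
$$

If $t>1$, consider the integers $1\le n\le\max(1,1/|p|)$. They do not exceed $M$, there are at least $1/(2|p|)$ of them, and each has $\psi_n(p)\ge2/3$. Hence

$$
\psi(p)\ge\frac1{3t}\ge(1+9t^2)^{-1/2}.\qquad∎
$$

### Fluctuations of the overlap profile

Choose $M=\lfloor\sqrt a\,R/6\rfloor$ and set $\varepsilon=3^dA_\beta M^{-2d/3}$, so that $\varepsilon\le AR^{-2d/3}$. With $s_k=aR^2p_k^2$, Lemma 2 gives

$$
\frac{\hat V(p)}{\rho(p)}\ge\prod_k\Big(\frac{1+s_k}{1+s_k/4}\Big)^{1/2}\ge1+c\min(1,R^2|p|^2).
$$

For the last step, keep the factor with the largest $s_k$; all the others are at least one. Together with (8), this shows that

$$
\hat V(p)-\hat K(p)\ge c\,w(p),\qquad w(p):=\min(1,R^2|p|^2)\,\rho(p).\tag{9}
$$

The structure factor of the overlap in the Kac model is nonnegative:

$$
S(p)=\hat G(p)=\frac1N\,\mathbb E\Big\langle\Big|\sum_j\sigma_j\tau_je^{ip\cdot j}\Big|^2\Big\rangle\ge0 .
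$$

The kernels $V$ and $K$ have the same row sums. Hence (5), Parseval's identity, (6) and Lemma 2 give

$$
0\le\frac{\beta^2}{4N}\sum_p\big(\hat V(p)-\hat K(p)\big)S(p)\le\frac{F(K)-F(V)}N\le\varepsilon .
$$

In particular $F(K)\ge F(V)\ge N(P-\varepsilon)$, which with (6) proves (2). Inserting (9), we obtain our main estimate:

$$
\frac1N\sum_pw(p)\,S(p)\le AR^{-2d/3}.\tag{10}
$$

Because it comes from the tangent at $K$, it holds for the Kac model itself, with no average over an interpolation parameter.

### The correlation function

For $2\le n\le R$, let $\Phi_n(p)=\prod_kW_n(p_k)$, and define the smoothed correlation

$$
G_n(y)=n^{-2d}\sum_{i,j\in\{0,\dots,n-1\}^d}G(y+i-j)=\frac1N\sum_pS(p)\,\Phi_n(p)\cos(p\cdot y).
$$

Then $C(x)=G_R(Rx)$. By (7), $0\le\Phi_n\le(R/n)^d\rho$. It follows that, for integer $x$,

$$
0\le\Phi_R(p)\big(1-\cos(Rp\cdot x)\big)\le2|x|^2w(p).
$$

With (10), this proves the second bound in (3).

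Next we compare $G_n$ with the mean bond overlap

$$
\Gamma=\sum_yK(y)G(y)=\frac1N\sum_pS(p)\hat K(p).
$$

We claim that

$$
\big|\Phi_n(p)\cos(p\cdot y)-\hat K(p)\big|\le A\Big[\Big(\frac Rn\Big)^d+\frac{|y|^2}{R^2}\Big]w(p).
$$

If $R|p|\le1$, both terms on the left are within $A(R^2+|y|^2)|p|^2$ of one, while $w\ge cR^2|p|^2$. If $R|p|>1$, then $w=\rho$, and the claim follows from (8) and the bound on $\Phi_n$. Therefore (10) gives

$$
|G_n(y)-\Gamma|\le A\Big[\Big(\frac Rn\Big)^d+\frac{|y|^2}{R^2}\Big]R^{-2d/3}.\tag{11}
$$

To identify $\Gamma$, let $f(\beta)=F(K)/N$. This is an even convex function of $\beta\in\mathbb R$, with $f'(\beta)=\frac\beta2(1-\Gamma)$. By Lemma 1, $P$ is concave as a function of $\beta^2$. Using $f(\beta)\ge P(\beta)-\varepsilon$, and then (6) at $\beta+\eta$, we get for every real $\eta$

$$
P(\beta)-\varepsilon+\frac{\beta\eta}2(1-\Gamma)\le f(\beta+\eta)\le P(\beta+\eta)\le P(\beta)+\frac{2\beta\eta+\eta^2}4(1-Q).
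$$

Thus $\frac{\beta\eta}{2}(Q-\Gamma)\le\varepsilon+\eta^2/4$. Taking $\eta=\pm2\sqrt\varepsilon$ gives

$$
|\Gamma-Q|\le2\sqrt\varepsilon/\beta\le AR^{-d/3}.\tag{12}
$$

Together with (11) at $n=R$ and $y=0$, this completes the proof of (3).

It remains to remove the smoothing. Let $y,y'\ne0$, and let $K'$ be obtained from $K$ by exchanging the labels of $y$ and $y'$. Then $G(y')$ is the correlation of the sites $0$ and $y$ in the model $K'$. Only two rows and columns change, and

$$
\sum_{i<j}|K'_{ij}-K_{ij}|\le2\sum_z|K(z-y)-K(z-y')|\le A\,\frac{|y-y'|}R .
$$

The derivative of $\mathbb E\langle\sigma_0\sigma_y\rangle^2$ in the variance of a coupling is half the expected second derivative of $\langle\sigma_0\sigma_y\rangle^2$ in that coupling. This is bounded by an absolute constant, since it is a fixed polynomial in Gibbs averages of $\pm1$ variables. Interpolating linearly between $K$ and $K'$ gives

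$$
|G(y)-G(y')|\le A|y-y'|/R .
$$

In the average that defines $G_n(y)$, the terms with $y+i-j=0$ have total weight at most $n^{-d}$. Hence

$$
|G(y)-G_n(y)|\le A\big(n/R+n^{-d}\big).
$$

Combining this with (11) and (12) at $n=\lceil R^{2/3}\rceil$ proves (4), and with it the theorem. ∎

### The correlation length in 1D

Let $d=1$, and let $R$ be large and $L\ge R^2$. Since $Q>0$, (3) shows that $C(x)\ge C(0)/2>0$ for $|x|\le cR^{1/3}$. Moreover $C(x)\ge0$ for all $x$, because $G\ge0$.

We may define $\xi$ as the first distance at which $C$ falls below $C(0)/2$, or as the integral length $\sum_xC(x)/C(0)$. In either case,

$$
\boxed{\ \xi\ge c\,R^{1/3}\quad\text{for every fixed }\beta>1.\ }
$$

Likewise, any bound $C(x)\le B\,C(0)e^{-|x|/\xi}$ valid at all distances forces $\xi\ge cR^{1/3}/\log(2B)$. Whenever $\xi\sim R^\omega$, we therefore have $\omega\ge1/3>1/5$. By (4), the spin glass susceptibility $\sum_yG(y)$ is at least $cR^{4/3}$.

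The theorem also constrains the crossover of the overlap distribution observed in [5]. Let $q^{(\ell)}=\ell^{-1}\sum_{x=0}^{\ell-1}q_x$ be the overlap on the scale $\ell R$. Since $\mathbb E\langle(q_x-q_0)^2\rangle=2(C(0)-C(x))$, we have

$$
\mathbb E\big\langle(q^{(\ell)}-q_0)^2\big\rangle\le A\,\ell^2R^{-2/3}.
$$

For $\ell\ll R^{1/3}$, the distribution of $q^{(\ell)}$ is thus asymptotically that of the local overlap, and its second moment tends to $Q$. The passage to a paramagnetic Gaussian cannot begin earlier.

We end with two conditional remarks.

First, if (1) holds with an exponent $\theta<1$ in place of $2/3$, the same proof gives $\omega\ge\theta/2$. Any progress on SK finite-size corrections carries over to the chain.

Second, the data of [5] were fitted by a pure exponential for all $x\ge1$. If that form is exact for the present model, then

$$
1-e^{-1/\xi}=1-\frac{C(2)}{C(1)}\le AR^{-2/3},
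$$

so that $\omega\ge2/3$, the value suggested by [7]. We have not proved the exponential form, and it may fail at distances much smaller than $\xi$.

## 4. Summary

We have shown that below the mean-field transition the Gaussian Kac spin glass is ordered on scales much larger than its interaction range. The correlation $\mathbb E\langle\sigma_0\sigma_y\rangle^2$ converges to the second moment of the Parisi measure, uniformly for $0<|y|\ll R^{1+d/3}$. In one dimension this gives $\omega\ge1/3$ at every temperature of the spin glass phase. It establishes for Gaussian couplings the inequality $\omega>1/5$ that the simulations of [5] had suggested.

Our result is a lower bound, and we do not claim that it is sharp. The exact value of $\omega$, a polynomial upper bound on $\xi$, and the extension to diluted couplings remain open.

## References

1. F. Guerra, Commun. Math. Phys. **233** (2003) 1.
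2. M. Talagrand, Ann. Math. **163** (2006) 221.
3. F. Guerra and F. L. Toninelli, J. Phys. A **36** (2003) 10987.
4. S. Franz and F. L. Toninelli, Phys. Rev. Lett. **92** (2004) 030602; *Finite-range spin glasses in the Kac limit: free energy and local observables*, arXiv:cond-mat/0404132.
5. S. Franz and G. Parisi, *Local spin glass order in 1D*, arXiv:cond-mat/0604448.
6. S. Franz, *Spin glass models with Kac interactions*, arXiv:0806.0749.
7. S. Franz, G. Parisi and M. A. Virasoro, *Interfaces and lower critical dimension in a spin glass model*, arXiv:cond-mat/9405007.
8. P. M. Aronow and P. Lopatto, *Quantitative Parisi formulas and fluctuations in the Sherrington–Kirkpatrick model*, arXiv:2609.09103.
9. S. Franz, *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.
10. *The local overlap law for the Edwards–Anderson model in high dimension*, arXiv:2612.47098.
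11. D. Panchenko, *On differentiability of the Parisi formula*, Electron. Commun. Probab. **13** (2008) 241.
12. P. Lopatto, *Full replica symmetry breaking in the Sherrington–Kirkpatrick model*, arXiv:2607.11756.
13. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22** (1976) 366, Theorem 4.1.
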